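\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\normalfont,leftmargin=*}

\newcommand{\Fat}{\mathcal F}
\newcommand{\Jul}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\disk}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\title[The crochet decomposition beyond postcritically finite maps]{The crochet decomposition\\ beyond postcritically finite maps}
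\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dudko, Hlushchanka, and Schleicher decomposed postcritically finite maps with non-empty Fatou set into crochet and Sierpi\'nski maps. We remove the assumption on the postcritical set. For every expanding branched covering, the cactoid obtained by collapsing the Fatou components has no wandering spheres and only finitely many cycles of spheres. Its periodic fibers carry crochet maps and its periodic spheres carry Sierpi\'nski maps. This applies to all topological Collet--Eckmann rational maps with non-empty Fatou set, with no restriction on critical recurrence.

For an arbitrary rational map, we show that finiteness can fail only if two critical values lie in one wandering non-separating fiber. We also obtain the decomposition for geometrically finite maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
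\tableofcontents

\section{Introduction}

The Fatou components of a rational map can be arranged in two opposite ways. They may be linked by chains of touching components, as for polynomials and Newton maps, or they may have disjoint closures and leave a Sierpi\'nski carpet behind. Dudko, Hlushchanka, and Schleicher proved that postcritically finite (PCF) maps are assembled from these two kinds of pieces \cite[Theorem C]{DHS}. Namely, a B\"ottcher expanding PCF map with non-empty Fatou set has a canonical invariant multicurve whose small maps are crochet and Sierpi\'nski maps. When the Fatou components are collapsed, the crochet pieces become distinct points and the Sierpi\'nski pieces become spheres.

This multicurve lives on a sphere marked by the postcritical set, and the algorithm that finds it stops because the marked set is finite. Once a critical orbit is infinite, nothing obvious prevents the pieces from wandering or from forming infinitely many cycles. We show that the decomposition nevertheless exists and is finite for all expanding maps, whatever their critical orbits do. We also treat rational maps that are not expanding.

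\subsection{Expanding maps and their cactoids}
Let $f\colon S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$. We call $f$ \emph{expanding} if there are a compact set $\MM\subsetneq S^2$, a number $\delta>0$, and positive numbers $\eps_n\to0$ such that
\begin{itemize}
\item $\MM$ is the complement of finitely many open Jordan disks with disjoint closures, called \emph{traps}, and $f^{-1}(\MM)\subset\intr\MM$;
\item if $E\subset\MM$ is connected and $\diam E\le\delta$, then all components of $f^{-n}(E)$ have diameter at most $\eps_n$.
\end{itemize}
The Julia set is $\Jul=\bigcap_nf^{-n}(\MM)$, and the Fatou set $\Fat=S^2\setminus\Jul$ is non-empty. This is the topological expansion of \cite[\S2.3]{DHS} without any condition on critical orbits. Among maps with non-empty Fatou set, it holds for B\"ottcher expanding maps and for topological Collet--Eckmann rational maps. The latter include the hyperbolic, semi-hyperbolic, and Collet--Eckmann maps, with connected or disconnected Julia sets.

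Throughout the paper, $f$ is either an expanding map or a rational map with non-empty Fatou set. Let $\sim$ be the smallest closed equivalence relation on $S^2$ for which each Fatou component lies in one class, and let $\pi\colon S^2\to X=S^2/{\sim}$ be the quotient map. We call $X$ the \emph{cactoid} of $f$. It contains at most countably many topological spheres, arranged in a tree-like way, and $f$ descends to a map $\bar f\colon X\to X$ that sends spheres onto spheres (Section~\ref{s:cactoid}). The \emph{fibers} $K_x=\pi^{-1}(x)$ are connected, and the components of $S^2\setminus K_x$ are the \emph{holes} of $x$ or of $K_x$. A point, fiber, or sphere is \emph{wandering} if its orbit is infinite.

We say that $f$ is of \emph{finite type} if
\begin{itemize}
\item no sphere of $X$ wanders, and there are finitely many cycles of spheres;
\item every wandering fiber has an iterate with at most two holes, and there are finitely many cycles of fibers with three or more holes.
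\end{itemize}

\subsection{Crochet decomposition}
The pieces of our decomposition are the periodic fibers and the periodic spheres. They involve no choices, and they are preserved by conjugacy and by iteration. For PCF maps, the small Julia sets of \cite{DHS} project to such pieces.

A map is a \emph{crochet map} if its cactoid is a point; for PCF maps this agrees with the original definition by \cite[Theorem B]{DHS}. A cycle is \emph{superattracting} if its first return map is locally conjugate to $z\mapsto z^m$ with $m\ge2$.

Let $K$ be a non-degenerate fiber of period $p$. A \emph{small map} of $K$ is a branched covering $g$ of $S^2$ that agrees with $f^p$ near $K$, satisfies $g^{-1}(K)=K$, and attracts all holes of $K$ to finitely many superattracting cycles.

Let $S$ be a sphere of period $p$. A \emph{Sierpi\'nski small map} of $S$ is a branched covering $g$ of $S^2$ with two properties. First, $g$ has a completely invariant Sierpi\'nski carpet whose complement is attracted to finitely many superattracting cycles. Second, collapsing the closed complementary disks of the carpet to points turns $g$ into a map conjugate to $\bar f^p|S$.

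The main result of this paper is the following.

\begin{maintheorem}\label{thm:A}
Let $f$ be an expanding map. Then:
\begin{enumerate}
\item $f$ is of finite type.
\item Every non-degenerate periodic fiber has a small map that is an expanding crochet map. For all but finitely many cycles, the fiber has two holes and this map is a cyclic covering.
\item Every periodic sphere has a Sierpi\'nski small map that is expanding. Away from the peripheral circles, its action on the carpet is conjugate to a restriction of an iterate of $f$.
\end{enumerate}
\end{maintheorem}

\subsection{Arbitrary rational maps}
Without expansion, two new phenomena have to be considered. A fiber is \emph{folded} if it does not separate $S^2$ and contains at least two critical values. The model is the segment $[-2,2]$, onto which $z+1/z$ folds the unit circle. Next, $f$ acts on holes, and it is a covering near the boundary of each hole. A periodic hole of a non-degenerate periodic fiber is \emph{neutral} if the first return of this covering has degree one.

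\begin{maintheorem}\label{thm:B}
Let $f$ be any rational map with non-empty Fatou set.
\begin{enumerate}
\item If no wandering fiber is folded, then $f$ is of finite type. In particular, this holds if at most one critical value lies in a wandering fiber.
\item Every non-degenerate periodic fiber without neutral holes has a small map that is quasiconformally conjugate to a crochet rational map.
\item If no wandering fiber is folded and no hole is neutral, then every periodic sphere has a Sierpi\'nski small map.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Let $f$ be a rational map with non-empty Fatou set. Suppose that $f$ is topological Collet--Eckmann, or that all its critical points lie in eventually periodic fibers; the latter holds if $f$ is geometrically finite. Then $f$ is of finite type, every non-degenerate periodic fiber has a small map quasiconformally conjugate to a crochet rational map, and every periodic sphere has a Sierpi\'nski small map.
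\end{maincorollary}

One would like to know that \emph{every} rational map with non-empty Fatou set is of finite type. We neither prove nor disprove this. By Theorem~\ref{thm:B}, it would follow if wandering non-separating fibers were always points. As in \cite{DHS}, our Sierpi\'nski small maps are topological, and we do not realize them by rational maps. We also make no claim that $\bar f$ is expanding.

\subsection{Earlier work and methods}
The cactoid and the two kinds of pieces come from \cite{DHS}. Cui, Gao, and Zeng independently found an equivalent decomposition of PCF rational maps, including a blow-up of the Sierpi\'nski pieces \cite{CGZ}. They constructed maximal Fatou chains for all rational maps, and asked whether an arbitrary rational map is renormalizable on each connected stable set. Theorem~\ref{thm:B}(ii) answers this for periodic fibers without neutral holes. Its proof is the surgery of Douady--Hubbard \cite{DH} and McMullen \cite{McM}, combined with a theorem of Ma\~n\'e.

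Finiteness questions of the same kind have been studied for components of disconnected Julia sets. Pilgrim and Tan described the wandering components of geometrically finite maps \cite{PT}. Cui, Peng, and Yang proved that wandering components eventually have at most two complementary components if at most one full wandering component contains critical values \cite{CPY}. Gao, Xu, and Yang proved that there are finitely many periodic components of complex type if the wandering components containing critical values are non-recurrent, and they pose the general case as a problem \cite{GXY}. The number of such cycles is not bounded in terms of the degree \cite{CP}. Zeng showed that wandering components which meet the boundary of a Fatou component are points \cite{Zeng}; wandering fibers never meet such boundaries. These results are the closest analogues of Theorem~\ref{thm:B}(i). They concern disconnected Julia sets, and they do not decompose a connected one.

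Our proof of Theorem~\ref{thm:B}(i) is a count of large branches, in the spirit of the arguments of Kiwi \cite{Kiwi} and Blokh--Levin \cite{BL} on wandering branch points of polynomial Julia sets. Such a count alone cannot exclude wandering branch points, since they exist for cubic polynomials \cite{BO}. The main new step in Theorem~\ref{thm:A} is a uniform bound for the cost of moving within one fiber while avoiding another (Proposition~\ref{p:bound}). It shows that the folded fiber produced by the count would be a single point. A second argument (Lemma~\ref{l:block}) uses the minimality of $\sim$ to exclude wandering folds on periodic spheres.

\subsection{Organization of this paper}
Section~\ref{s:background} collects background, and Section~\ref{s:cactoid} describes the dynamics on the cactoid. In Section~\ref{s:criterion} we prove the criterion for finite type. Section~\ref{s:holes} deals with periodic holes. In Section~\ref{s:wandering} we show that expanding maps are of finite type, and in Section~\ref{s:small} we construct the small maps. The main results are assembled in Section~\ref{s:proofs}.

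\section{Background}\label{s:background}

\subsection{Conventions}
We use the spherical metric on $S^2$ and a fixed metric on $X$. A subset of $S^2$ is \emph{saturated} if it is a union of fibers. We identify such a set with its image in $X$ and write $\diam_X$ for the diameter of this image. A family of sets is \emph{null} if, for each $r>0$, only finitely many members have diameter greater than $r$. Replacing $f$ by an iterate does not change $\Fat$ or $X$.

Our maps have the following properties.
\begin{itemize}
\item[(H)] If an open set $W$ meets $\Jul$, then $f^n(W)\supset\Jul$ for all large $n$. The Fatou set is dense, and its components are eventually periodic.
\end{itemize}
For rational maps this is classical, the last part being Sullivan's theorem \cite{Sul}. For expanding maps it is checked below. In particular, wandering fibers lie in $\Jul$. The boundary of every hole also lies in $\Jul$.

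\subsection{Lengths of paths}\label{ss:length}
Let $f$ be expanding. The \emph{length} $|\beta|$ of a path $\beta$ is the least number of consecutive subpaths of diameter at most $\delta$ into which $\beta$ can be divided. There is an $L_0$ such that any two points of $\MM$ are joined in $\MM$ by a path of length at most $L_0$. If $\beta\subset\MM$ and $\tilde\beta$ is a lift of $\beta$ under $f^n$, then $\tilde\beta\subset\MM$ and
\begin{equation}\label{eq:diam}
\diam\tilde\beta\le\eps_n|\beta|.
\end{equation}
So the high iterates of an open set meeting $\Jul$ contain $\MM$, and with it $\partial\MM\subset\Fat$. Also, every Fatou component has an iterate containing a trap. This gives (H).

Whenever we use lengths, we first pass to an iterate so that $\eps_n\le\delta/2$ for all $n\ge1$. With $\theta_n=1/\lfloor\delta/\eps_n\rfloor$, we then have
\begin{equation}\label{eq:len}
|\tilde\beta|\le|\beta|,\qquad |\tilde\beta|\le\theta_n|\beta|+1,\qquad \theta_n\le\tfrac12,\qquad\theta_n\to0.
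\end{equation}
Since $\eps_n\to0$ and each iterate is finite-to-one, we also have:
\begin{itemize}
\item[(S)] For every $r>0$ there is an $r'\in(0,r)$ with the following property. A path of diameter at most $r'$ that meets $\Jul$ lies in $\MM$, and its lifts under all iterates have diameter less than $r$.
\end{itemize}

\subsection{Cactoids}
The components of the classes of a closed equivalence relation on $S^2$ are again the classes of a closed equivalence relation. By minimality, the fibers of $\pi$ are therefore connected. We use the following facts about monotone images of $S^2$; see \cite[Chapters IV and IX]{Why42}.
\begin{itemize}
\item The space $X$ is a locally connected continuum. Its \emph{spheres} (true cyclic elements) are homeomorphic to $S^2$ and form a null family. Two spheres share at most one point.
\item A non-degenerate connected set, no two points of which are separated in $X$ by a point, lies in a sphere.
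\item If $S$ is a sphere, each component of $X\setminus S$ has exactly one boundary point. Sending the component to this point defines a monotone retraction $X\to S$.
\end{itemize}
Let $\pi_S\colon S^2\to S$ be the composition of $\pi$ with this retraction. We orient $S$ so that $\pi_S$ has degree one.

Holes are saturated open disks. Given a sphere $S$ and a point $x\in X$, let $U_x$ be the hole of $x$ that contains $S\setminus\{x\}$, and set $B_x=S^2\setminus U_x$. The sphere will be clear from the context. For $y\in S$ we have $B_y=\pi_S^{-1}(y)$.

A \emph{node} is a point or a sphere of $X$. The \emph{branches} of a point are its holes. The \emph{branches} of a sphere $S$ are the sets $B_y$ with $y\in S$.

\begin{lemma}\label{l:nodes}
\mbox{}
\begin{enumerate}
\item If $Z\subset X$ is finite, only finitely many nodes have three branches meeting $Z$.
\item For every $r>0$ there is an $r'>0$ such that each branch $B$ with $\diam_XB\ge r$ contains a ball of $X$ of radius $r'$.
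\end{enumerate}
\end{lemma}

\begin{proof}
Given two distinct nodes, all branches but one of the first lie in a single branch of the second. So three given points lie in three different branches for at most one node. This proves (i). For (ii), note that a branch has at most one boundary point in $X$ and that $X$ is uniformly locally connected.
\end{proof}

\subsection{Quoted results}\label{ss:quoted}
We use three classical facts of plane topology. If finitely many disjoint compact sets together separate two points of $S^2$, then one of them does (Janiszewski). A component of a finite intersection of planar Jordan domains is a Jordan domain (Ker\'ekj\'art\'o). A finite-to-one open map between spheres is a branched covering (Sto\"ilow). We also need the following theorems.
\begin{itemize}
\item \cite{Why58} The complement in $S^2$ of a dense union of a null family of open Jordan disks with disjoint closures is a Sierpi\'nski carpet.
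\item \cite{Brown} An inverse limit of a sequence of $2$-spheres, whose bonding maps are uniform limits of homeomorphisms, is a $2$-sphere.
\item \cite{Mane} If $h$ is a $C^2$ circle covering of degree at least two without critical points, and all its cycles have multiplier greater than one, then $|(h^n)'|\ge c\lambda^n$ for some $c>0$ and $\lambda>1$.
\item \cite{Shi} A quasiregular map of the sphere that is holomorphic outside a set which each orbit visits at most once is quasiconformally conjugate to a rational map.
\item \cite{PRS} A rational map is topological Collet--Eckmann if and only if there are $r>0$ and $\lambda>1$ such that all components of $f^{-n}(B(z,r))$, $z\in\Jul$, have diameter at most $\lambda^{-n}$.
\end{itemize}
In the last case the Fatou set consists of attracting basins. If it is non-empty, take small disks around the attracting periodic points as traps. Then $f^{-n}(\MM)$ decreases to $\Jul$, so $f$ is expanding.

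\section{Cactoid maps}\label{s:cactoid}

\begin{lemma}\label{l:descend}
The map $f$ descends to an open map $\bar f\colon X\to X$. The preimage of a fiber consists of at most $d$ fibers, each of which is mapped onto it. For every $r>0$ there is an $m$ such that $\bar f^m$ maps each ball of radius $r$ onto $X$.
\end{lemma}

\begin{proof}
The relation $f(z)\sim f(z')$ is closed and holds within each Fatou component, so $f$ descends. Consider the unordered $d$-tuple of the $\pi$-images of the preimages of $z$, counted with multiplicity. It depends continuously on $z$ and is locally constant on $\Fat$. Hence it is constant on fibers. Thus a fiber that meets $f^{-1}(K_x)$ contains a preimage of every point of $K_x$. This proves the second claim. It also shows that $f$ maps saturated sets to saturated sets, so $\bar f$ is open. Every fiber meets $\Jul$, so the last claim follows from (H) and compactness.
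\end{proof}

We refer to the last claim as \emph{exactness}.

\subsection{Dynamics of holes}
A \emph{collar} of a hole $H$ is the complement in $H$ of a closed Jordan disk. The Jordan curve is said to \emph{bound} the collar. A collar is \emph{thin} if its closure in $H$ contains no critical value of the iterate under consideration.

Let $H$ be a hole of a fiber $K$. By Lemma~\ref{l:descend}, the set $H\cap f^{-1}(f(K))$ is compact. So exactly one component $\tilde H$ of $H\setminus f^{-1}(f(K))$ contains a collar of $H$. The map $f$ sends $\tilde H$ properly onto a hole of $f(K)$, which we denote by $f_\#H$. If $A$ is a thin collar of $f_\#H$, exactly one component $f^*A$ of $f^{-1}(A)$ is a collar of $H$. We write $m(H)$ for the degree of the covering $f^*A\to A$.

\begin{lemma}\label{l:holes}
Let $(B,B')$ be either $(H,f_\#H)$ or $(S^2\setminus H,\,S^2\setminus f_\#H)$.
\begin{enumerate}
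\item If $B$ contains no critical point, then $f$ maps $B$ homeomorphically onto $B'$, and $m(H)=1$.
\item If $B'$ contains at most one critical value, then $f(B)=B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=H$. Under either assumption $\tilde H$ is a disk, so $\tilde H=H$.

Let $B=S^2\setminus H$, and let $\tilde B$ be the component of $f^{-1}(B')$ containing $K$. It misses $f^*A$, so $\partial H\subset\tilde B\subset B$. Under either assumption, the component of $f^{-1}(B'\cup A)$ containing $\tilde B$ is a disk for all sufficiently thin collars $A$. In case (i) this disk is mapped homeomorphically. As a nested intersection of such disks, $\tilde B$ does not separate $S^2$. Hence $\tilde B=B$.
\end{proof}

\begin{lemma}\label{l:spheres}
The map $\bar f$ sends each sphere $S$ onto a sphere $S'$ as an orientation-preserving branched covering. For $y\in S$ we have $f_\#U_y=U_{\bar f(y)}$, and the local degree of $\bar f|S$ at $y$ is $m(U_y)$.
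\end{lemma}

\begin{proof}
No finite set separates $S$, so no point separates $\bar f(S)$. Thus $\bar f(S)$ lies in a sphere $S'$. The fibers over points of $S\setminus\{y\}$ close to $y$ lie in a given collar of $U_y$ and are mapped to fibers over $S'\setminus\{\bar f(y)\}$. Hence $f_\#U_y=U_{\bar f(y)}$.

By Lemma~\ref{l:holes}, $f$ maps $B_y$ homeomorphically onto $B_{\bar f(y)}$ for all $y$ outside a finite set. If an open set $W\subset S$ avoids this set, then $f(\pi_S^{-1}(W))=\pi_{S'}^{-1}(\bar f(W))$, so $\bar f(W)$ is open in $S'$. A continuous finite-to-one map between surfaces that is open on a punctured disk is open at the puncture as well. So $\bar f|S$ is a branched covering. The claims on orientation and local degree hold because $\pi_{S'}\circ f=\bar f\circ\pi_S$ on a collar of $U_y$, and the branches in this collar are mapped homeomorphically.
\end{proof}

For a branch $B_y$ of a sphere we set $f_\#B_y=B_{\bar f(y)}$. Now $f_\#$ sends the branches of any node $\nu$ to branches of $\bar f(\nu)$, and Lemma~\ref{l:holes} applies to all branches. A branch is \emph{critical} if it contains a critical point.

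\begin{lemma}\label{l:cyclic}
For every node $\nu$, the map $f_\#$ is onto the set of branches of $\bar f(\nu)$. Suppose that all critical points lie in at most two branches of $\nu$. Then:
\begin{enumerate}
\item Either $f_\#$ is injective on the branches of $\nu$, or there are two critical branches and each is the only branch over its image.
\item If $\nu$ is a point, then $K_\nu$ lies in the interior of a closed disk or annulus that $f$ maps as an unbranched covering onto a closed disk or annulus. Its boundary curves can be taken arbitrarily close to $K_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu$ is a sphere, put $g=\bar f|\nu$. If $\nu$ is a point, we modify $f$ in each critical hole $H$. Choose a thin collar $A$ of $f_\#H$, and replace $f$ on the disk $H\setminus f^*A$ by a cone map of degree $m(H)$ onto $f_\#H\setminus A$. The result is a branched covering $g$ that maps every hole $H$ of $\nu$ onto $f_\#H$.

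In both cases $g$ is onto, hence so is $f_\#$. Under the assumption, $g$ has at most one critical point for each critical branch and no others. By the Riemann--Hurwitz formula, $g$ is a homeomorphism or a cyclic covering with two totally ramified points. This gives (i). For (ii), remove from $S^2$ the interiors of the one or two disks on which $f$ was modified.
\end{proof}

\section{A criterion for finite type}\label{s:criterion}

Call a node \emph{persistent} if it is a sphere, or a point all of whose iterates have at least three holes. By Lemma~\ref{l:cyclic}, the number of holes does not increase along an orbit. So $f$ is of finite type exactly when the persistent nodes have no infinite orbit and form finitely many cycles. This property is unchanged by passing to an iterate.

\begin{proposition}\label{p:criterion}
Suppose that $f$ is not of finite type. Then there is a wandering point $v$ with folded fiber. Moreover, there are distinct persistent nodes $\nu_j$ and points $y_j\in\nu_j\setminus\{v\}$ such that the hole $D_j$ of $y_j$ containing $v$ satisfies $\diam_XD_j\to0$. The nodes $\nu_j$ either all lie in one infinite orbit or are all periodic.
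\end{proposition}

\begin{proof}
The space $X$ is neither a point nor a sphere. It follows that every persistent node has at least three branches with interior in $X$. For points this is clear. If it failed for a sphere $S$, some non-empty open subset of $S$ would be open in $X$, and $X$ would be a sphere by exactness.

Let $\NN$ be an infinite orbit of persistent nodes, or an infinite union of cycles of persistent nodes. Let $Z_0\subset X$ be the union of the orbits of those points $\pi(w)$, with $w$ a critical value, that are eventually periodic. This set is finite and forward invariant.

\begin{claim}
For every $r>0$, infinitely many nodes of $\NN$ have a branch $B$ with
\[f(B)\ne f_\#B,\qquad f_\#B\cap Z_0=\emptyset,\qquad \diam_Xf_\#B<r.\]
\end{claim}

Suppose that for some $r$ there are only finitely many such nodes, and call them \emph{exceptional}. By Lemma~\ref{l:nodes}(ii) and exactness, there is an $m$ such that $\bar f^m(B)=X$ for every branch $B$ with $\diam_XB\ge r$. Call a branch $B$ \emph{heavy} if it meets $Z_0$ or if $\bar f^m(B)=X$. For a branch $B$ of a non-exceptional node of $\NN$, we have:
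\begin{itemize}
\item[(a)] if $f(B)\ne f_\#B$, then $f_\#B$ is heavy;
\item[(b)] if $B$ is heavy, then $f_\#B$ is heavy.
\end{itemize}
Indeed, (a) holds by the choice of $m$, and (b) is clear when $f(B)=f_\#B$.

The branches with $\bar f^m(B)=X$ have diameters bounded below. By Lemma~\ref{l:nodes}(ii), there is a finite set $Z\subset X$ that meets every heavy branch. We add to $Z$ the $\pi$-images of the critical points. Call a node \emph{central} if it is a point of $Z$ or has three branches meeting $Z$. There are finitely many central nodes. So $\NN$ contains a forward orbit that avoids all central and all exceptional nodes.

At a node of this orbit, at most two branches are heavy or critical. A heavy branch is the only branch over its image, since otherwise Lemma~\ref{l:cyclic}(i) would give two critical branches different from it. By (b), the number of heavy branches does not decrease along the orbit, so it is eventually constant. From then on, the image of a branch that is not heavy is not heavy. Take such a branch $B$ with interior in $X$. By (a), $f^n(B)=f^n_\#B$ is a branch that is not heavy for every $n$. This contradicts exactness and proves the claim.

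Since $\bar f$ is injective on $\NN$, the claim gives distinct nodes $\nu_j\in\NN$ with branches $B_j$ that miss $Z_0$ and satisfy $\diam_XB_j\to0$. By Lemma~\ref{l:holes}(ii), each $B_j$ contains two critical values. Passing to a subsequence, we may assume that these are the same two values for all $j$. They then lie in one fiber $K_v$. As $v\notin Z_0$, the point $v$ is wandering.

Let $y_j\in\nu_j$ be the boundary point of $B_j$ in $X$. If $\nu_j$ is a point, then $y_j\ne v$. If $\nu_j$ is a sphere and $y_j=v$, then $B_j$ contains all other spheres through $v$; since $\diam_XB_j\to0$, this happens only finitely often. So we may assume that $y_j\ne v$, and then $D_j\subset B_j$. Finally, for large $j$, any given hole of $v$ meets both $D_j$ and its complement, so it contains $y_j$. Hence $v$ has only one hole, and $K_v$ is folded.
\end{proof}

\section{Periodic holes}\label{s:holes}

\begin{lemma}\label{l:preper}
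Every hole of a periodic fiber is eventually periodic. Every cycle of holes contains a hole that is critical for the first return map of the fiber. In particular, there are finitely many such cycles.
\end{lemma}

\begin{proof}
Let $F$ be the first return map. If the $F_\#$-orbit of a hole $H$ contained no critical hole, all $F^n(H)$ would be holes by Lemma~\ref{l:holes}. This contradicts exactness. So every orbit visits the finite set of critical holes infinitely often.
\end{proof}

Let $H$ be a periodic hole of a non-degenerate fiber $K$, and let $F$ be an iterate with $F(K)=K$ and $F_\#H=H$. The hole is neutral if the coverings $F\colon F^*A\to A$ have degree one. We call $H$ \emph{repelling} if it has a collar $A$ whose iterated pullbacks $F^{*n}A$ are all defined and eventually leave every compact subset of $H$. Neither notion depends on the choice of $F$.

\subsection{Rational maps}

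\begin{lemma}\label{l:rational}
Let $f$ be rational. If $H$ is not neutral, then it is repelling. If all critical points lie in eventually periodic fibers, then $H$ is not neutral.
\end{lemma}

\begin{proof}
Let $\varphi\colon\disk\to H$ be conformal. The map $h=\varphi^{-1}\circ F\circ\varphi$ is defined near $\partial\disk$ and extends by reflection to an analytic covering of $\partial\disk$. It preserves the two sides of the circle, so it has no critical points on it.

Suppose that $h$ has an attracting or parabolic cycle on the circle. Then there is a domain $W\subset\disk$ near the circle that is invariant under an iterate of $h$ and attracted to this cycle. By Montel's theorem, $\varphi(W)$ lies in a Fatou component. The closure of this component meets $\partial H\subset K$, so the component lies in the fiber $K$. This is absurd. No iterate of $h$ is the identity, so all cycles of $h$ on the circle are repelling. If $H$ is not neutral, Ma\~n\'e's theorem shows that $h$ is expanding on the circle. Thus $H$ is repelling.

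Now suppose that $H$ is neutral and that the postcritical set lies in finitely many fibers. Then some collar $A$ is disjoint from the postcritical set. The collars $A_n=F^{*n}A$ are all defined, are disjoint from the postcritical set, and have the same modulus as $A$. By exactness $F(H)\ne H$, so $H$ contains a critical value $w$ of $F$ by Lemma~\ref{l:holes}(ii). The continua $H\setminus A_n$ contain $w$ and have bounded hyperbolic diameter in $H$. So one collar $A_*$ is contained in all $A_n$. Then $F^n(A_*)\subset A$ for all $n$, and $A_*$ lies in a Fatou component whose closure meets $K$. This is absurd as before.
\end{proof}

\subsection{Expanding maps}
Let $f$ be expanding. A hole is \emph{$L$-tame} if each of its collars contains a collar bounded by a curve in $\MM$ of length at most $L$. Suppose that $f^n_\#H$ is $L$-tame and that $f^n$ has degree $k$ on the collars of $H$. Lifting curves and using \eqref{eq:diam} and \eqref{eq:len}, we see that
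\begin{equation}\label{eq:tame}
H\text{ is $kL$-tame}\qquad\text{and}\qquad\diam\partial H\le kL\eps_n.
\end{equation}

\begin{lemma}\label{l:tame}
Let $f$ be expanding. Every periodic hole of a non-degenerate fiber is repelling and not neutral. For every periodic fiber there is an $L$ such that all its holes are $L$-tame.
\end{lemma}

\begin{proof}
Let $H$ and $F=f^p$ be as above. Choose $r$ so that the points of $H$ within distance $r$ of $\partial H$ lie in a thin collar $A^0$, and take $r'$ from (S). Let $A$ be a collar whose points are within distance $r'$ of $\partial H$. Join a point of $A$ to $\partial H$ by a shortest segment, and lift the segment repeatedly through the covering $F^*A^0\to A^0$. Each lift ends on $\partial H$ and has diameter less than $r$. So it stays in $A^0$ and can be lifted again. Hence all $F^{*n}A$ are defined, and they lie within distance $\eps_{pn}$ of $\partial H$. Thus $H$ is repelling.

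Next we use the pullback argument. Let $\gamma_n$ be the curves bounding the iterated pullbacks of a collar, chosen so that $\gamma_0,\gamma_1\subset A$. Take a homotopy in $A$ from $\gamma_0$ to $\gamma_1$. It lifts to homotopies from $\gamma_n$ to $\gamma_{n+1}$. Let $\ell_k$ be the maximal length of a track of the concatenated homotopy from $\gamma_0$ to $\gamma_k$. By \eqref{eq:len}, $\ell_{k+1}\le\ell_1+\ell_k/2+1$, so the $\ell_k$ are bounded. The tracks from $\gamma_n$ to $\gamma_{n+k}$ have diameter at most $\eps_{pn}\ell_k$. Hence the loops $\gamma_n$ converge uniformly, and their lengths are bounded. So $H$ is $L$-tame for some $L$. If $H$ were neutral, \eqref{eq:tame} would give $\diam\partial H\le L\eps_{pn}$ for all $n$, and $K$ would be a point.

The last claim is trivial for a fiber that is a point. For a non-degenerate fiber, there are finitely many periodic holes. Before becoming periodic, the orbit of any other hole visits each critical hole at most once. So the degree $k$ in \eqref{eq:tame} is bounded independently of the hole.
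\end{proof}

\subsection{Nested neighborhoods}
The next standard observation will be applied on periodic spheres. It also applies to a repelling hole, after the complement of the hole is collapsed to a point.

\begin{lemma}\label{l:nest}
Let $\psi$ be the germ of a branched covering at a fixed point of a surface. Suppose that the iterated pullbacks $\psi^{*n}W$ of small Jordan neighborhoods $W$ shrink to this point. Then there are arbitrarily small Jordan neighborhoods $W$ with $\psi^*W\Subset W$.
\end{lemma}

\begin{proof}
Take small Jordan neighborhoods $W_0\Subset W'$ and an $n$ with $\psi^{*n}W'\Subset W_0$. Choose Jordan domains $W_0\Subset W_1\Subset\dots\Subset W_{n-1}\Subset W'$. Let $W$ be the component of $\bigcap_{i<n}\psi^{*i}W_i$ that contains the fixed point.
\end{proof}

\section{Wandering fibers of expanding maps}\label{s:wandering}

In this section $f$ is expanding.

\begin{lemma}\label{l:repel}
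If all limit points of the orbit of $v\in X$ are fixed by $\bar f^p$, then $v$ is eventually periodic.
\end{lemma}

\begin{proof}
Put $F=f^p$, and let $\bar F(x)=x$ and $K=K_x$. Choose $r$ so that $F^{-1}(K)\setminus K$ is at distance more than $2r$ from $K$, and take $r'$ from (S). Suppose that the $F$-orbit of $z\in\Jul$ stays within distance $r'$ of $K$. Join $F^n(z)$ to $K$ by a shortest segment and lift it along the orbit. Inductively, each lift ends in $K$. So $\dist(z,K)\le\eps_{pn}$ for all $n$, and $z\in K$.

Every fiber meets $\Jul$. Hence $x$ has a neighborhood that contains no forward $\bar F$-orbit other than $\{x\}$. In particular, $\bar F$ has finitely many fixed points. Under the assumption, consecutive points of the $\bar F$-orbit of $v$ become arbitrarily close. So this orbit converges to one of the fixed points, and therefore lands on it.
\end{proof}

\subsection{Avoiding a fiber}
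Let $y$ be wandering and let $y'\ne y$. Define $\Phi(y,y')$ to be the least positive integer such that any two points of $K_y$ are joined in $\MM\setminus K_{y'}$ by a path of length at most $\Phi(y,y')$.

\begin{lemma}\label{l:chain}
Suppose that each point of $K_y$ is joined in $\MM\setminus K_{y'}$ to one of $k$ given points by a path of length at most $\rho$. Then $\Phi(y,y')\le k(2\rho+1)$.
\end{lemma}

\begin{proof}
Connect two points of $K_y$ by a finite chain of points of $K_y$, in which consecutive points are joined in $\MM\setminus K_{y'}$ by paths of length one. The given points assigned to consecutive members of the chain are joined by paths of length at most $2\rho+1$. After deleting loops, at most $k-1$ of these paths remain.
\end{proof}

The lemma has two immediate consequences. First, if $\dist(y,y')\ge r$, then $K_y$ is covered by a bounded number of small balls that miss $K_{y'}$. So there is a constant $C(r)$ with
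\begin{equation}\label{eq:apriori}
\Phi(y,y')\le C(r)\qquad\text{if }\dist(y,y')\ge r.
\end{equation}
Second, suppose that $\bar f^n(y)\ne\bar f^n(y')$. Join all points of $f^n(K_y)$ to one of them and lift these paths. Each lift ends at one of at most $d^n$ points, so
\begin{equation}\label{eq:crude}
\Phi(y,y')\le3d^n\,\Phi(\bar f^n(y),\bar f^n(y')).
\end{equation}
The next lemma removes the dependence on the degree.

\begin{lemma}\label{l:key}
Suppose that $F=f^n$ is an unbranched covering from a closed disk or annulus $Q$ onto a closed disk or annulus $Q_1$ with $\partial Q_1\subset\MM$. Suppose that the boundary curves of $Q$ have length at most $L$. If $K_y\cup K_{y'}\subset\intr Q$ and $\bar F(y)\ne\bar F(y')$, then
\[\Phi(y,y')\le8\theta_n\Phi(\bar F(y),\bar F(y'))+4(L_0+L+2).\]
\end{lemma}

\begin{proof}
Write $K_1=F(K_y)$, $K_1'=F(K_{y'})$, and $\Phi_1=\Phi(\bar F(y),\bar F(y'))$. Lifts of paths that avoid $K_1'$ avoid $K_{y'}$.

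\emph{Case 1: some path in $\MM\setminus K_1'$ of length at most $\Phi_1+L_0$ joins $K_1$ to $\partial Q_1$.} Then every point of $K_1$ is joined to $\partial Q_1$ by such a path of length at most $2\Phi_1+L_0$. We stop it when it first hits $\partial Q_1$, lift it, and continue along $\partial Q$. In this way each point of $K_y$ is joined to one of at most two given points by a path of length at most $\theta_n(2\Phi_1+L_0)+1+L$. Lemma~\ref{l:chain} gives the estimate.

\emph{Case 2: there is no such path.} Take $z,z'\in K_y$, and join $F(z)$ to $F(z')$ by a path $\beta\subset\MM\setminus K_1'$ with $|\beta|\le\Phi_1$. Then $E=K_1\cup\beta$ lies in $\intr Q_1$.

We claim that $E$ does not separate the boundary curves of $Q_1$. Otherwise one of these curves lies in a component of $S^2\setminus E$ that does not contain the connected set $K_1'$. Take a path in $\MM$ of length at most $L_0$ from this curve to $E$, stop it when it first hits $E$, and continue along $\beta$ to $K_1$ if necessary. This would put us in Case 1.

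So $E$ lies in a simply connected open subset of $Q_1$. The connected set $K_y$ lies in one sheet over this subset. Hence the lift of $\beta$ starting at $z$ ends at $z'$, and it has length at most $\theta_n\Phi_1+1$.
\end{proof}

\subsection{A uniform bound}
We write $y_n=\bar f^n(y)$ and $y_n'=\bar f^n(y')$ in this subsection. Call the pair $(y,y')$ \emph{admissible} if $y$ is wandering and $y_n\ne y_n'$ for all $n\ge0$.

\begin{lemma}\label{l:local}
Every $x\in X$ has a neighborhood $U$ and constants $N\ge1$ and $C$ such that all admissible pairs in $U$ satisfy
\begin{equation}\label{eq:contract}
\Phi(y,y')\le\tfrac12\Phi(y_N,y_N')+C.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $x$ is wandering. Fix $R$ with $8\theta_R\le\frac12$. By Lemma~\ref{l:nodes}(i), there is an $n_0$ such that, for $n\ge n_0$, all critical points of $f^R$ lie in at most two holes of $\bar f^n(x)$. By Lemma~\ref{l:cyclic}(ii), the fiber over $\bar f^n(x)$ then lies in the interior of a set $Q$ to which Lemma~\ref{l:key} applies with $F=f^R$. Choose $k$ with $3d^{n_0}2^{-k}\le\frac12$. For $y,y'$ close to $x$, apply \eqref{eq:crude} for the first $n_0$ steps, and then Lemma~\ref{l:key} at the times $n_0+iR$, $0\le i<k$. This gives \eqref{eq:contract} with $N=n_0+kR$.

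Now let $x$ be eventually periodic. By \eqref{eq:crude}, it suffices to treat a periodic $x$ and to prove \eqref{eq:contract} with an arbitrarily small factor in place of $\frac12$. Let $F=f^N$ fix $K_x$, with $N$ as large as we wish. All holes of $x$ are $L$-tame for some $L$, by Lemma~\ref{l:tame}. For each of the finitely many holes $H$ that are critical for $F$, fix a thin collar $A_H\subset\MM$ of $F_\#H$ bounded by a curve in $\MM$. Choose $U$ disjoint from the closed disks $H\setminus F^*A_H$.

Since $y$ is wandering, $K_y$ lies in a hole $H$ of $x$. If $K_{y'}\not\subset H$, take a curve $\gamma\subset H\cap\MM$ of length at most $L$ that bounds a collar disjoint from $K_y$. Every point of $K_y$ is joined to $\gamma$ in $H\cap\MM$ by a path of length at most $L_0$. So $\Phi(y,y')\le2L_0+L$.

If $K_{y'}\subset H$, take a curve of length at most $L$ bounding a very thin collar of $F_\#H$. Its pullback $\gamma\subset H$ has length at most $d^NL$, and we can arrange that it bounds a collar disjoint from $K_y\cup K_{y'}$. If $H$ is not critical, let $Q\subset H$ be the disk bounded by $\gamma$. If $H$ is critical, let $Q$ be the annulus between $\gamma$ and the curve bounding $F^*A_H$. In both cases Lemma~\ref{l:key} applies. It gives the factor $8\theta_N$ and a constant independent of $y$ and $y'$.
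\end{proof}

\begin{proposition}\label{p:bound}
There is a constant $C_*$ such that $\Phi(y,y')\le C_*$ for every admissible pair with $\dist(y_n,y_n')\not\to0$.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many neighborhoods from Lemma~\ref{l:local}. Pairs that lie in none of them are a definite distance apart, and \eqref{eq:apriori} applies to these. So every admissible pair satisfies \eqref{eq:contract} with a common constant $C$ and with some $N$ from a fixed finite set. Iterating, we find times $n_k\to\infty$ with bounded gaps such that
\[\Phi(y,y')\le2^{-k}\Phi(y_{n_k},y'_{n_k})+2C.\]
Since the gaps are bounded and $\bar f$ is uniformly continuous, $\dist(y_{n_k},y'_{n_k})\not\to0$. By \eqref{eq:apriori}, the values $\Phi(y_{n_k},y'_{n_k})$ are bounded along a subsequence. Hence $\Phi(y,y')\le2C$.
\end{proof}

\begin{theorem}\label{t:finite}
Every expanding map is of finite type.
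\end{theorem}

\begin{proof}
Suppose not. Take $v$, $\nu_j$, $y_j$, and $D_j$ from Proposition~\ref{p:criterion}, and write $v_n=\bar f^n(v)$. The sets $\bar f^n(D_j)$ are open, they shrink to $v_n$ as $j\to\infty$, and their boundaries are contained in $\{\bar f^n(y_j)\}$. So $v_n$ lies on no sphere. Also, $v_n$ has only one hole. On the other hand, $\bar f^n(y_j)$ lies on a sphere or has at least three holes. Thus the pairs $(v,y_j)$ are admissible.

We claim that $\dist(v_n,\bar f^n(y_j))\to0$ for at most finitely many $j$. Suppose that this convergence holds for two indices $i\ne j$. If all the nodes lie in one infinite orbit, say $\nu_i=\bar f^p(\nu_j)$, then $\diam\bar f^n(\nu_i)\to0$, and therefore $\dist(v_n,v_{n+p})\to0$. If $\nu_i$ and $\nu_j$ lie in different cycles, then the limit set of $v$ lies in the intersection of the two cycles. This intersection is finite, so the limit set consists of finitely many periodic points. Both conclusions contradict Lemma~\ref{l:repel}, and the claim follows.

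Choose $s$ so that the fibers over $v_n$, $n\ge s$, contain no critical points, and put $K=K_{v_s}$. This fiber is non-degenerate, because $K_v$ contains two critical values. Fix $t\ge1$. Since $K$ does not separate the sphere, $f^t$ maps a neighborhood of $K$ homeomorphically onto a neighborhood $W$ of $f^t(K)$. Take $j$ so large that $f^{s+t}(D_j)\subset W$ and $\dist(v_n,\bar f^n(y_j))\not\to0$.

By Proposition~\ref{p:bound}, any two points of $f^t(K)$ are joined by a path in $\MM$ of length at most $C_*$ that avoids the fiber over $\bar f^{s+t}(y_j)$. Such a path cannot leave $f^{s+t}(D_j)$, so it lies in $W$. Lifting it gives $\diam K\le C_*\eps_t$. Since $t$ is arbitrary, $K$ is a point. This is a contradiction.
\end{proof}

\section{Small maps}\label{s:small}

\subsection{Crochet maps}

\begin{proposition}\label{p:crochet}
Let $K$ be a non-degenerate periodic fiber without neutral holes. Then $K$ has a small map $g$ with the following properties. If $f$ is rational, then $g$ is quasiconformally conjugate to a crochet rational map. If $f$ is expanding, then $g$ is an expanding crochet map. If the cycle of $K$ contains no critical point and $K$ has at most two holes, then it has exactly two and $g$ is a cyclic covering.
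\end{proposition}

\begin{proof}
If $K=S^2$, take $g=f$. Otherwise, let $F$ be the first return map. Let $\UU$ be the set of holes in the forward orbits of the critical holes of $F$. By Lemma~\ref{l:preper}, this set is finite and the orbit of every hole enters it. The periodic holes are repelling by Lemmas~\ref{l:rational} and~\ref{l:tame}.

Apply Lemma~\ref{l:nest} to one hole in each cycle, interpolate along the cycle, and pull back to the other holes of $\UU$. We obtain thin collars $A_H$, $H\in\UU$, such that the closed disk $\Delta_H=H\setminus A_H$ lies in the interior of the closed disk $\Delta_H'=H\setminus F^*A_{F_\#H}$. We may take these disks to be smoothly bounded when $f$ is rational.

Let $g=F$ outside the disks $\Delta_H'$. Identify each $\Delta_H$ conformally with $\overline\disk$, and define $g\colon\Delta_H\to\Delta_{F_\#H}$ by $z\mapsto\frac12z^{m(H)}$, where $m(H)$ refers to $F$. On the annulus $\Delta_H'\setminus\Delta_H$, interpolate by a covering onto $\Delta_{F_\#H}\setminus g(\Delta_H)$. Then $g$ maps holes onto holes. Since the periodic holes are repelling, every point outside $K$ eventually enters $\bigcup\Delta_H$. Since they are not neutral, the point then converges to a superattracting cycle. So $g$ is a small map, and $\deg g\ge2$.

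If $f$ is rational, we choose the interpolation to be quasiregular. Each orbit visits the interpolating annuli at most once, so $g$ is quasiconformally conjugate to a rational map. Its Fatou set contains the holes and, by Montel's theorem, the invariant open set $K\cap\Fat$.

If $f$ is expanding, take as traps of $g$ the interiors of the $\Delta_H$ together with the traps of $f$ in $K$. The preimages of their complement decrease to $K\cap\Jul$, and $g=F$ near this set. So $g$ is expanding, and its Fatou set is the union of the holes and $K\cap\Fat$.

In both cases, every Fatou component of $f$ lies in a Fatou component of $g$. So each fiber of $f$, in particular $K$, lies in one fiber of $g$. Every hole lies in a Fatou component of $g$, and its closure meets $K$. Hence $g$ has only one fiber, that is, $g$ is a crochet map.

Under the last assumption, $g$ has at most one critical point in each hole and none in $K$. The claim follows from the Riemann--Hurwitz formula.
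\end{proof}

\subsection{Peripheral points of a periodic sphere}
Let $S$ be a periodic sphere. A point $y\in S$ is \emph{peripheral} if it is eventually periodic and $K_y$ is non-degenerate. Note that $K_y$ is non-degenerate exactly when $B_y$ is. The set $\PP$ of peripheral points is completely invariant under the first return map of $S$. We need to know that it is dense.

\begin{lemma}\label{l:dense}
If no wandering fiber is folded, then $\PP$ is dense in $S$.
\end{lemma}

\begin{proof}
Since $\Fat$ is dense in $S^2$, the points $y\in S$ for which $B_y$ has interior in $S^2$ are dense in $S$. Suppose that such a point $y$ is wandering. If $f(B_y)=B_{\bar f(y)}$, then $B_{\bar f(y)}$ has interior. Otherwise $B_{\bar f(y)}$ contains two critical values by Lemma~\ref{l:holes}(ii). As it is not a folded fiber, it contains a hole of $\bar f(y)$ and again has interior.

So all branches $B_{\bar f^n(y)}$ have interior, and hence contain Fatou components. Those that belong to the same sphere of the cycle are pairwise disjoint. For large $n$ they are not critical, so each is mapped onto the next. This gives a wandering Fatou component, contrary to (H).
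\end{proof}

For expanding maps we do not need the assumption on folded fibers.

\begin{lemma}\label{l:block}
Let $f$ be expanding. Then every $y\in S$ with non-degenerate $B_y$ is peripheral, and these sets $B_y$ form a null family. In particular, $\PP$ is dense in $S$.
\end{lemma}

\begin{proof}
We may assume that $\bar f(S)=S$. For $x,q\in X$, write $x\prec q$ if $x\ne q$ and $K_x\subset B_q$. In this case $B_x$ lies in the interior of $B_q$ and misses $S$. If $x$ and $q$ are distinct and incomparable, then $B_x\cap B_q=\emptyset$. Let $T$ be the set of all $x\in X$ such that $x\prec q$ for no eventually periodic $q$. Then $S\subset T$.

\emph{Step 1: $\bar f(T)\subset T$.} Suppose that $\bar f(x)\prec q$ with $q$ eventually periodic. Choose $s\in S$ with $\bar f(s)\ne q$. Then $f^{-1}(K_q)$ separates $K_x$ from $K_s$. By Janiszewski's theorem, one fiber $K_{q'}\subset f^{-1}(K_q)$ does so. Thus $x\prec q'$, and $x\notin T$.

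\emph{Step 2: every eventually periodic fiber lies in $B_x$ for some eventually periodic $x\in T$.} The sets $B_q$, with $q$ eventually periodic, that contain the given fiber are totally ordered by inclusion. We must show that there is a largest one. If not, their union $H$ is open and is exhausted by a strictly increasing sequence $B_{q_i}$. We may assume that $q_i\to x$. Then $\partial H\subset K_x$, so $H$ is a hole of $x$, and $H\subset B_x$. No eventually periodic $q$ can satisfy $K_x\subset B_q$, since $B_q$ would belong to the family and strictly contain $H$. So $x$ lies in $T$ and is wandering.

Put $x_n=\bar f^n(x)\in T$ and $H_n=f^n_\#H$. For large $i$, the fiber $K_{q_i}$ lies in any given collar of $H$ and separates its two ends. Since $f^n$ is a covering between collars, the eventually periodic fiber $f^n(K_{q_i})$ separates $K_{x_n}$ from any prescribed fiber in $H_n$ once $i$ is large. As $x_n\in T$, it follows that $H_n$ is disjoint from $T$. So the $H_n$ are components of $S^2\setminus\pi^{-1}(T)$. Their boundaries lie in distinct fibers, so they are pairwise disjoint. For large $n$ they are not critical, and $f^k(H_n)=H_{n+k}$ for all $k$. This contradicts exactness.

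\emph{Step 3: the sets $B_x$, with $x\in T$ eventually periodic, form a null family.} These sets are pairwise disjoint. We first check that $f_\#U_x=U_{\bar f(x)}$. For $x\in S$ this is Lemma~\ref{l:spheres}. Otherwise, take an arc in $X$ from $x$ to $S$. It lies in $T$, because $z\prec q$ for a point $z$ of the arc implies $x\prec q$. Points of the arc close to $x$ are mapped into $f_\#U_x$ and into $T\setminus\{\bar f(x)\}\subset U_{\bar f(x)}$, as required.

We may ignore those $x$ for which $K_x=B_x$ is a point. If $x$ is periodic, then $U_x$ is not neutral by Lemma~\ref{l:tame}. By Lemma~\ref{l:holes}(i), some $B_{x'}$ with $x'$ in the cycle of $x$ contains a critical point. So there are finitely many periodic $x$, and their holes $U_x$ are $L$-tame for a common $L$. If $x$ first becomes periodic after $n$ steps, then $f^n$ has degree at most $d^{2d-2}$ on the collars of $U_x$, again by Lemma~\ref{l:holes}(i). By \eqref{eq:tame}, $\diam\partial B_x\le d^{2d-2}L\eps_n$. There are finitely many such $x$ for each $n$, and the diameters of the disks $U_x$ are bounded below. Hence the family is null.

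\emph{Step 4.} By Step 3, these sets $B_x$ and the remaining points of $S^2$ are the classes of a closed equivalence relation. By Step 2, every Fatou component lies in one class. By minimality of $\sim$, every non-degenerate fiber lies in one of the sets $B_x$. If this fiber is $K_y$ with $y\in S\subset T$, then $y=x$. This proves the first two claims. The last one follows because $\Fat$ is dense.
\end{proof}

\subsection{Sierpi\'nski maps}

\begin{proposition}\label{p:sierp}
Let $S$ be a periodic sphere such that $\PP$ is dense in $S$ and no hole $U_y$, $y\in\PP$, is neutral. Then $S$ has a Sierpi\'nski small map $g$. If $f$ is expanding, then so is $g$.
\end{proposition}

\begin{proof}
Let $F=f^p$ be the first return map, and put $G=\bar F|S$. Let $y\in\PP$ have period $q$ under $G$. By Lemma~\ref{l:spheres}, $G^q$ has local degree $m\ge2$ at $y$. So $\PP$ contains finitely many cycles and is countable. The hole $U_y$ is repelling, so the pullbacks of small disks around $y$ shrink to $y$.

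By Lemma~\ref{l:nest}, there is a small Jordan neighborhood $W$ of $y$ whose pullback $W'$ under $G^q$ satisfies $W'\Subset W$. Choose a homeomorphism from $\overline W\setminus W'$ onto $\{2\le|z|\le2^m\}$ that conjugates $G^q$ to $z\mapsto z^m$ on the inner boundary. By repeated lifting, it extends to a conjugacy from $W\setminus\{y\}$ onto $\{1<|z|<2^m\}$. We do this for one point of each cycle and pull the charts back by $G$. Now every point of $\PP$ has a punctured neighborhood identified with an outer neighborhood of the unit circle. In these charts $G$ has the form $z\mapsto\zeta z^k$, where $|\zeta|=1$ and $k$ is the local degree.

For a finite set $Z\subset\PP$, let $\Sigma_Z$ be the sphere obtained by gluing a copy of $\overline\disk$ into each puncture of $S\setminus Z$ along these charts. The same formulas extend $G$ to a branched covering $\Sigma_{G^{-1}(Z)}\to\Sigma_Z$. For $Z\subset Z'$, the natural map $\Sigma_{Z'}\to\Sigma_Z$ collapses finitely many closed disks, so it is a uniform limit of homeomorphisms. By Brown's theorem, $\Sigma=\varprojlim\Sigma_Z$ is a sphere. The coverings induce a finite-to-one open map $g\colon\Sigma\to\Sigma$, hence a branched covering. The projection $\sigma\colon\Sigma\to S$ semi-conjugates $g$ to $G$. Its non-degenerate fibers are the inserted closed disks. They are disjoint and form a null family, and their interiors have dense union because $\PP$ is dense. So the complement $\Jul_g$ of these interiors is a Sierpi\'nski carpet, and $g$ is a Sierpi\'nski small map.

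Now let $f$ be expanding.

\begin{claim}
There is an $\eta>0$ such that every non-degenerate continuum $E\subset\Jul_g$ has an iterate of diameter greater than $\eta$.
\end{claim}

Suppose that all iterates of $E$ have diameter at most $\eta$, with $\eta$ small. If $\sigma(E)$ is a point, then $E$ lies in a peripheral circle. Some iterate of $E$ covers one of the finitely many periodic circles, which is impossible. So $E'=\sigma(E)$ is non-degenerate, and all $G^n(E')$ are small.

Let $Y$ be $\pi_S^{-1}(E')$ with the interiors of all sets $B_y$ removed. This is a non-degenerate continuum in $\Jul$, and $F^n(Y)\subset\pi_S^{-1}(G^n(E'))$. By expansion, $\diam F^n(Y)>\delta$ for all large $n$. By Lemma~\ref{l:block}, the points $y$ with $\diam B_y\ge\delta$ lie in a finite forward invariant set $P\subset\PP$. Therefore, if $\eta$ is small, $G^n(E')$ lies very close to a point $p_n\in P$ for all large $n$, and then $p_{n+1}=G(p_n)$. The points $p_n$ are eventually periodic, and $G$ repels all nearby points from their cycle. So $G^n(E')$ is a single point for large $n$. This is impossible, and the claim is proved.

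We conclude by the usual compactness argument for continuum-wise expansive maps; compare \cite{Kato}. Take suitable round disks around the superattracting periodic points as traps, and let $\MM_g$ be their complement. Suppose that there are continua of diameter at least $\eta$ having arbitrarily small iterates $g^n(E)\subset\MM_g$. Passing to subcontinua and to iterates, we may assume that $\diam E=\eta$ and $\diam g^i(E)\le\eta$ for $i\le n$. The times $n$ tend to infinity, so a Hausdorff limit of these continua lies in $\Jul_g$ and contradicts the claim. Hence there is a $\delta_g>0$ such that all pullbacks of connected subsets of $\MM_g$ of diameter at most $\delta_g$ have diameter at most $\eta$. If these pullbacks did not shrink uniformly, a Hausdorff limit would again contradict the claim. So $g$ is expanding.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
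Part (i) is Theorem~\ref{t:finite}. By Lemma~\ref{l:tame}, no hole is neutral. So Proposition~\ref{p:crochet} applies to every non-degenerate periodic fiber. Only finitely many cycles of fibers contain a critical point or have three or more holes, which gives (ii).

The small map in (iii) is provided by Lemma~\ref{l:block} and Proposition~\ref{p:sierp}. By Lemma~\ref{l:block}, $\pi_S$ restricts to a homeomorphism from $\pi_S^{-1}(S\setminus\PP)$ onto $S\setminus\PP$. The same holds for $\sigma$ by construction. Thus $\sigma^{-1}\circ\pi_S$ is the required conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (i) follows from Proposition~\ref{p:criterion}, and part (ii) from Proposition~\ref{p:crochet}. Part (iii) follows from Lemma~\ref{l:dense} and Proposition~\ref{p:sierp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A topological Collet--Eckmann map with non-empty Fatou set is expanding, by \S\ref{ss:quoted}. So Theorem~\ref{thm:A} applies. There are no neutral holes by Lemma~\ref{l:tame}, so Theorem~\ref{thm:B}(ii) applies as well.

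Suppose instead that all critical points lie in eventually periodic fibers. Then no wandering fiber is folded, and no hole is neutral by Lemma~\ref{l:rational}. So all parts of Theorem~\ref{thm:B} apply. Finally, each critical point of a geometrically finite map has a finite orbit or lies in the Fatou set. In both cases its fiber is eventually periodic.
\end{proof}

\begin{thebibliography}{DHS22}

\bibitem[BL02]{BL}
A.~Blokh and G.~Levin.
An inequality for laminations, Julia sets and `growing trees'.
\emph{Ergodic Theory Dynam. Systems}, 22:63--97, 2002.

\bibitem[BO04]{BO}
A.~Blokh and L.~Oversteegen.
Wandering triangles exist.
\emph{C. R. Math. Acad. Sci. Paris}, 339:365--370, 2004.

\bibitem[Bro60]{Brown}
M.~Brown.
Some applications of an approximation theorem for inverse limits.
\emph{Proc. Amer. Math. Soc.}, 11:478--483, 1960.

\bibitem[CGZ24]{CGZ}
G.~Cui, Y.~Gao, and J.~Zeng.
Invariant graphs in Julia sets and decompositions of rational maps.
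arXiv:2408.12371, 2024.

\bibitem[CP19]{CP}
G.~Cui and W.~Peng.
On the cycles of components of disconnected Julia sets.
arXiv:1904.04541, 2019.

\bibitem[CPY23]{CPY}
G.~Cui, W.~Peng, and L.~Yang.
Wandering Julia components of cubic rational maps.
arXiv:2308.15125, 2023.

\bibitem[DH85]{DH}
A.~Douady and J.H. Hubbard.
On the dynamics of polynomial-like mappings.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 18:287--343, 1985.

\bibitem[DHS22]{DHS}
D.~Dudko, M.~Hlushchanka, and D.~Schleicher.
A canonical decomposition of postcritically finite rational maps and their maximal expanding quotients.
arXiv:2209.02800, 2022.

\bibitem[GXY25]{GXY}
Y.~Gao, L.~Xu, and L.~Yang.
Non-recurrent rational maps with disconnected Julia set.
arXiv:2509.06645, 2025.

\bibitem[Kat93]{Kato}
H.~Kato.
Continuum-wise expansive homeomorphisms.
\emph{Canad. J. Math.}, 45:576--598, 1993.

\bibitem[Kiw02]{Kiwi}
J.~Kiwi.
Wandering orbit portraits.
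\emph{Trans. Amer. Math. Soc.}, 354:1473--1485, 2002.

\bibitem[Ma\~n85]{Mane}
R.~Ma\~n\'e.
Hyperbolicity, sinks and measure in one dimensional dynamics.
\emph{Comm. Math. Phys.}, 100:495--524, 1985. Erratum, 112:721--724, 1987.

\bibitem[McM88]{McM}
C.~McMullen.
Automorphisms of rational maps.
In \emph{Holomorphic functions and moduli I}, pages 31--60. Springer, 1988.

\bibitem[PRS03]{PRS}
F.~Przytycki, J.~Rivera-Letelier, and S.~Smirnov.
Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps.
\emph{Invent. Math.}, 151:29--63, 2003.

\bibitem[PT00]{PT}
K.M. Pilgrim and Tan Lei.
Rational maps with disconnected Julia set.
\emph{Ast\'erisque}, 261:349--384, 2000.

\bibitem[Shi87]{Shi}
M.~Shishikura.
On the quasiconformal surgery of rational functions.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 20:1--29, 1987.

\bibitem[Sul85]{Sul}
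D.~Sullivan.
Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains.
\emph{Ann. of Math. (2)}, 122:401--418, 1985.

\bibitem[Why42]{Why42}
G.T. Whyburn.
\emph{Analytic topology}.
AMS Colloquium Publications 28. Amer. Math. Soc., 1942.

\bibitem[Why58]{Why58}
G.T. Whyburn.
Topological characterization of the Sierpi\'nski curve.
\emph{Fund. Math.}, 45:320--324, 1958.

\bibitem[Zen26]{Zeng}
J.~Zeng.
Wandering exposed Julia components of rational maps.
arXiv:2610.31055, 2026.

\end{thebibliography}
\end{document}
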